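\documentclass[a4paper,10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\title{Periodic Lipschitz maps of euclidean space without fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\begin{abstract}
We solve the fixed point problem for periodic Lipschitz maps in finite dimensions: a closed convex subset of some euclidean space carries a fixed point free Lipschitz map of period \(n\) if and only if \(n\) is not a prime power. The Lipschitz constant can be chosen independently of \(n\). More generally, every finite group which is not of prime power order acts on some euclidean space without a fixed point by \(L\)-Lipschitz diffeomorphisms, where \(L\) is an absolute constant. We show that dimension seven suffices for all admissible periods. For the multiples \(n\) of a fixed admissible period, we prove that the optimal Lipschitz constant exceeds \(1\) by a quantity of exact order \(1/n\).
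\end{abstract}

\section{Introduction}
A finite group of affine symmetries of a convex set has a fixed point, namely the barycenter of any orbit. Since the work of K. Goebel and E. Z\l otkiewicz \cite{GZ} and of W.A. Kirk \cite{Kirk}, much effort has gone into the question of how far this extends to Lipschitz maps. For a Banach space \(X\) and \(n\geq 2\), let \(\gamma_n(X)\) be the infimum of all \(k\) for which there are a non-empty closed convex set \(C\subseteq X\) and a \(k\)-Lipschitz map \(T:C\rightarrow C\) with
\[
T^n=\mathrm{Id}\qquad\text{and}\qquad Tx\neq x\text{ for every }x\in C .
\]
The infimum of the empty set is \(\infty\). One always has \(\gamma_2(X)\geq 2\) by \cite{GZ} and \(\gamma_n(X)>1\) by \cite{Kirk}. Better lower bounds are found in \cite{GP} and, for Hilbert spaces, in \cite{PF}. The problem of deciding whether these constants are finite, and of estimating them, is discussed in \cite[Chapter 17]{GK} and \cite{KK}. We treat this problem in finite dimensions. Here \(C\) has to be unbounded because of Brouwer's theorem.

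Without the Lipschitz condition the situation is well understood. P.A. Smith \cite{Smith41} proved that a homeomorphism of \(\mathbb{R}^d\) of prime power period has a fixed point. P.E. Conner and E.E. Floyd \cite{CF} showed that this fails for other periods. Smooth examples were given by J.M. Kister \cite{Kister} on \(\mathbb{R}^8\) and by R. Haynes, S. Kwasik, J. Mast and R. Schultz \cite{HKMS} on \(\mathbb{R}^7\); for general groups see \cite{EL}. In these constructions an infinite mapping telescope is thickened to a manifold, which is then identified with \(\mathbb{R}^d\) by topological arguments. No metric estimates come with this identification.

Our main result says that Smith's theorem is the only obstruction for Lipschitz maps too, even if the Lipschitz constant is not allowed to depend on the group.

\begin{thm}\label{Main}
There is an absolute constant \(L\) with the following property. Every finite group \(\Gamma\) whose order is divisible by two different primes acts faithfully on some euclidean space \(\mathbb{R}^d\) by smooth diffeomorphisms, without a common fixed point, and such that
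\[
\|gx-gy\|\leq L\|x-y\|\qquad\text{for all }g\in\Gamma\text{ and }x,y\in\mathbb{R}^d .
\]
\end{thm}

The constant cannot be taken close to \(1\): an argument going back to E.A. Lifshitz \cite{Lifshitz} gives \(L\geq\sqrt{2}\) (see Lemma \ref{Variance}). For a single map of a bounded closed convex subset of Hilbert space whose iterates are uniformly Lipschitz, the exact fixed point threshold was recently shown to be \(\pi/2\) (see \cite{Ma} and \cite{Threshold}). The extremal example there, due to J.-B. Baillon, is built on the shift of \(\ell_2\) and has no periodic point.

As in \cite{CF}, the proof of Theorem \ref{Main} starts from an equivariant self-map of a sphere which has degree zero, and iterates it. We add two ingredients. The first is a choice of this map and of its null-homotopy with estimates which do not depend on the dimension. The second replaces the telescope by a diffeomorphism of H\'enon type which is a similarity outside a ball. The group action commutes with this diffeomorphism, and so its derivative is controlled at all scales.

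In Theorem \ref{Main} the dimension grows with the group. For cyclic groups we can fix the dimension instead of the Lipschitz constant.

\begin{thm}\label{Seven}
Let \(n\geq 2\) not be a prime power. Then there are a smooth Lipschitz diffeomorphism \(T\) of \(\mathbb{R}^7\) of order \(n\) and a constant \(c>0\) such that \(\|Tx-x\|\geq c(1+\|x\|)\) for every \(x\in\mathbb{R}^7\).
\end{thm}

It follows that for a normed space \(X\) with \(7\leq\dim X<\infty\), the constant \(\gamma_n(X)\) is finite exactly when \(n\) is not a prime power. Among smooth maps the dimension is in general best possible, since a diffeomorphism of \(\mathbb{R}^d\), \(d\leq 6\), whose order is a product of two primes has a fixed point (see \cite{Smith60}).

Finally, we estimate the euclidean constants
\[
\gamma_n=\inf_{d\geq 1}\gamma_n(\mathbb{R}^d) .
\]

\begin{thm}\label{Order}
If \(n\) is a prime power, then \(\gamma_n=\infty\). If \(n\) is divisible by two different primes \(p\) and \(q\), then
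\[
1+\frac{\log 2}{2n}\leq\gamma_n\leq 1+C_0\,\frac{pq}{n}
\]
where \(C_0\) is an absolute constant.
\end{thm}

The new part is the upper bound. It shows, for example, that \(\gamma_n-1\) has the exact order \(1/n\) along the multiples of \(6\). In particular, for every \(\varepsilon>0\) some euclidean space has a periodic \((1+\varepsilon)\)-Lipschitz diffeomorphism without fixed points.

\subsection{Organisation of the paper}
Section 2 collects notation and the classical results which we use. In Section 3 we construct the equivariant maps to spheres. Section 4 contains an extension lemma and the proof of Theorem \ref{Main}. The same lemma is applied in Section 5 to obtain the seven-dimensional examples, and in Section 6 to estimate \(\gamma_n\).

\section{Preliminaries}
A general reference for transformation groups is \cite{Bredon}. Smooth means \(C^\infty\). We write \(\|\cdot\|\) for the euclidean norm and measure first and second derivatives in the corresponding operator norms. A hermitian space \(V\) is also regarded as a euclidean space, with scalar product \(\mathrm{Re}\langle\cdot,\cdot\rangle\), and \(S(V)\) is its unit sphere. A constant is called absolute if it depends neither on the group nor on the dimension.

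If a fixed smooth function \(\eta:[0,\infty)\rightarrow\mathbb{R}\) is constant near \(0\) and has compact support, then the first and second derivatives of \(x\mapsto\eta(\|x\|)\) have absolute bounds. The same is true for \(x\mapsto x/\|x\|\) outside a ball of fixed radius. Such bounds are preserved by compositions of a fixed number of maps and by products of bounded maps. If a diffeomorphism has such bounds and the first derivative of its inverse has an absolute bound, then so has the second derivative of its inverse.

We need three classical theorems. The first is due to Smith (see \cite{Smith41} and \cite[Chapter III]{Bredon}).

\begin{thm}\label{SmithThm}
A finite group of prime power order which acts on \(\mathbb{R}^d\) by homeomorphisms has a fixed point.
\end{thm}

The same then holds for actions on a non-empty closed convex set \(C\subseteq\mathbb{R}^d\). Indeed, the relative interior of \(C\) is homeomorphic to a euclidean space, and it is preserved by invariance of domain.

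The second is Hopf's theorem that a self-map of a sphere of degree zero is null-homotopic. We use it in the following form.

\begin{thm}\label{HopfThm}
Let \(d\geq 2\), let \(\Omega\subseteq\mathbb{R}^d\) be open, bounded and convex, and let \(\psi:\overline{\Omega}\rightarrow\mathbb{R}^d\) be continuous, without zeros on \(\partial\Omega\) and with \(\deg(\psi,\Omega,0)=0\). Then there is a smooth map \(w:\mathbb{R}^d\rightarrow\mathbb{R}^d\) with compact support in \(\Omega\) such that \(\psi+w\) has no zero in \(\overline{\Omega}\).
\end{thm}

To obtain this form, extend \(\psi|_{\partial\Omega}\) to a continuous map \(\psi'\) on \(\overline{\Omega}\) without zeros, and approximate \(\psi'-\psi\) uniformly by a smooth map with compact support in \(\Omega\).

The third is the disc theorem of R. Palais and J. Cerf (see \cite{Palais}).

\begin{thm}\label{DiscThm}
Let \(B\subseteq\mathbb{R}^d\) be a closed ball. Every smooth orientation preserving embedding \(B\rightarrow\mathbb{R}^d\) extends to a diffeomorphism of \(\mathbb{R}^d\) which is the identity outside a compact set.
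\end{thm}

\section{Equivariant maps to spheres}
It is a standard device of equivariant topology to change the degree of a map by modifying it near finitely many orbits. We place these orbits so far apart that all modifications, and all their cancellations, can be carried out simultaneously. Each of them is then a copy of one of two fixed models.

\begin{prop}\label{SphereMap}
Let \(\Gamma\) be a finite group whose order is divisible by two different primes. Then there are a faithful finite dimensional unitary representation \(V\) of \(\Gamma\) without non-zero fixed vectors and a smooth map \(f:V\rightarrow S(V)\) such that
\begin{align}
f(gx)=gf(x)\qquad\text{for }g\in\Gamma\text{ and }\|x\|\geq\tfrac12 ,\label{Equivariance}
\end{align}
and such that the first and second derivatives of \(f\) are bounded by an absolute constant.
\end{prop}

\textit{Proof.} We first describe the models, which do not depend on \(\Gamma\). Fix a smooth function \(\eta:[0,\infty)\rightarrow[0,1]\) which is \(1\) near \(0\) and vanishes on \([\frac1{10},\infty)\). Fix also a smooth function \(\varphi:\mathbb{R}\rightarrow\mathbb{R}\) which is \(0\) for \(t\leq-\frac1{40}\) and \(2\pi\) for \(t\geq\frac1{40}\). Define \(\beta_{\pm}:\mathbb{C}\rightarrow\mathbb{C}\) by
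\[
\beta_{\pm}(re^{it})=\eta(2|r-1|)\,\big(e^{\pm i\varphi(t)}-1\big)\,e^{it},\qquad -\pi\leq t\leq\pi .
\]
These maps are smooth and vanish for \(|z-1|\geq\frac1{10}\). On the unit circle, \(z+\beta_{\pm}(z)\) has no zero and has winding number \(1\pm1\). Its zero at the origin has degree \(1\), so its other zeros in the unit disc have total degree \(\pm1\).

For a unit vector \(u\) of a hermitian space put
\[
b_{u,\pm}(x)=\eta\big(\|x-\langle x,u\rangle u\|\big)\,\beta_{\pm}(\langle x,u\rangle)\,u .
\]
This map vanishes for \(\|x-u\|\geq\frac15\), and \(b_{gu,\pm}(gx)=g\,b_{u,\pm}(x)\) for every unitary \(g\). A model consists of a space \(E\), a segment \(K\subseteq E\) and a map \(b\). Our two models are
\begin{align}
&E=\mathbb{C}, && K=[0,1], && b=b_{1,-}\ ,\notag\\
&E=\mathbb{C}^2, && K=[e_1,e_2], && b=b_{e_1,+}+b_{e_2,-}\ .\notag
\end{align}
In both cases put \(\psi(z)=z+b(z)\) and
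\[
\Omega=\{z\in E:\|z\|<1\text{ and }\mathrm{dist}(z,K)<\tfrac15\} .
\]
We claim that \(\psi\) has no zero on \(\partial\Omega\) and that \(\deg(\psi,\Omega,0)=0\). In the first model all zeros of \(\psi\) in the closed unit disc lie in \(\Omega\), and the winding number on the unit circle is \(0\). In the second model \(0\notin\overline{\Omega}\). The zeros in \(\overline{\Omega}\) are the points \((z_1,0)\) and \((0,z_2)\), where \(z_1\) and \(z_2\) are non-zero roots in the open unit disc of \(z+\beta_+(z)\) and \(z+\beta_-(z)\), respectively. They all lie in \(\Omega\). Near the zeros of the first kind we have \(\psi(z)=(z_1+\beta_+(z_1),z_2)\), so their total degree is \(1\). In the same way the zeros of the second kind have total degree \(-1\). This proves the claim.

Choose \(w\) for each model according to Theorem \ref{HopfThm}, and choose \(0<\delta<1\) such that \(\|z\|\leq1-\delta\) on the support of \(w\) in both cases. Now let \(E\) be embedded isometrically in some hermitian space, with orthogonal projection \(\pi\) onto \(E\). The formula for \(b\) makes sense on the larger space. There we also define
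\[
a(x)=\eta\big(\|x-\pi x\|/\delta\big)\,w(\pi x) .
\]
This map vanishes on the unit sphere. Both \(a\) and \(b\) take values in \(E\), are supported in
\[
D=\{x:\mathrm{dist}(x,K)\leq\tfrac13\},
\]
and have absolute bounds for their first and second derivatives. Moreover, there is an absolute constant \(0<c_0\leq\frac13\) with
\begin{align}
\|x+b(x)+a(x)\|\geq c_0\qquad\text{for }x\in D,\ \|x\|\leq1 .\label{LowerBound}
\end{align}
Indeed, the left-hand side is a continuous function of the pair \((\pi x,\|x-\pi x\|)\). This function depends only on the model, and the pair lies in the compact set of all \((z,s)\in E\times[0,1]\) with \(\|z\|^2+s^2\leq 1\) and \(\mathrm{dist}(z,K)^2+s^2\leq\frac19\). It is therefore enough to exclude zeros on this set. The function is at least \(s\), and for \(s=0\) it equals \(\|\psi(z)+w(z)\|\). This is positive on \(\overline{\Omega}\). For the remaining \(z\) we have \(\psi(z)+w(z)=z\neq0\).

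We turn to the group. Choose Sylow subgroups \(P_1,\dots,P_r\), one for each prime divisor of \(|\Gamma|\). Their indices are larger than \(1\) and have greatest common divisor \(1\). Hence there are integers \(m_i\) with
\[
\sum_{i=1}^r m_i\,[\Gamma:P_i]=-1 .
\]
Reduction modulo the \(i\)-th prime shows \(m_i\neq0\). Let \(V_i\) be the space of complex functions on \(\Gamma/P_i\) with sum zero, and let \(V\) be the orthogonal sum of \(|m_i|\) copies of \(V_i\) for \(i=1,\dots,r\). This representation has no non-zero fixed vector. It is faithful because its kernel lies in \(P_1\cap P_2\).

In every copy of \(V_i\), take the normalized orthogonal projections of the indicator functions of the points of \(\Gamma/P_i\), and give them the sign of \(m_i\). They are the vertices of a regular simplex centered at \(0\). Altogether we obtain a finite invariant set \(U\subseteq S(V)\) with an invariant sign function \(\sigma\) such that
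\[
\mathrm{Re}\langle u,u'\rangle\leq0\quad\text{for distinct }u,u'\in U,\qquad\sum_{u\in U}\sigma(u)=-1 .
\]
We split \(U\), with no regard to the group action, into one negative vector \(u_0\) and pairs \((u_j,u_j')\), \(1\leq j\leq J\), where \(u_j\) is positive and \(u_j'\) is negative. The vectors of a pair belong to different summands of \(V\) and are therefore orthogonal. So \(u_0\) determines a copy of the first model, and every pair determines a copy of the second. Denote the corresponding objects by \(K_j\), \(D_j\) and \(a_j\) for \(0\leq j\leq J\).

Let \(x\in K_i\) and \(y\in K_j\) with \(i\neq j\). Then \(\mathrm{Re}\langle x,y\rangle\leq0\), and at least one of the two points has norm at least \(1/\sqrt2\). Thus \(\|x-y\|\geq1/\sqrt2>\frac23\), and the closed sets \(D_j\) are pairwise disjoint. Put
\[
F(x)=x+\sum_{u\in U}b_{u,\sigma(u)}(x)+\sum_{j=0}^J a_j(x) .
\]
Near any given point only the terms of one model can be non-zero. Hence the first and second derivatives of \(F\) have absolute bounds. On the closed unit ball we have \(\|F\|\geq c_0\). On the sets \(D_j\) this is (\ref{LowerBound}), and outside of them \(F(x)=x\) and \(\|x\|>\frac13\), since \(0\in K_0\). On \(S(V)\) the second sum vanishes, so \(F|_{S(V)}\) is equivariant.

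Finally, fix a smooth positive function \(\kappa\) on \([0,\infty)\) which is constant near \(0\) and satisfies \(\kappa(t)\geq t\), with equality for \(t\geq\frac12\). Then
\begin{align}
f(x)=\frac{F(x/\kappa(\|x\|))}{\|F(x/\kappa(\|x\|))\|}\label{Normalize}
\end{align}
has all the required properties.

\hfill\(\Box\)

\section{Proof of the main theorem}
Fix a closed ball \(B\subseteq\mathbb{R}^d\) of positive radius centered at \(0\), a bounded open set \(N\subseteq\mathbb{R}^d\) and a similarity \(\Lambda=\lambda Q\), where \(0<\lambda<1\) and \(Q\) is orthogonal.

\begin{defn}
A smooth diffeomorphism \(H\) of \(\mathbb{R}^d\) is called admissible if
\[
H=\Lambda\text{ outside }B,\qquad H(N)\subseteq N\qquad\text{and}\qquad H^3(B)\subseteq N .
\]
\end{defn}

Every forward orbit of an admissible map meets \(B\), because \(\Lambda^kx\rightarrow0\). So every orbit enters \(N\) and stays there. Let \(k(x)\) be the least \(k\geq0\) with \(H^kx\in N\), and put \(j(x)=\max\{k(x)-3,0\}\).

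\begin{lem}\label{Extension}
Let \(H,H'\) be admissible and let \(h\) be a smooth diffeomorphism of \(N\) with \(H'h=hH\) on \(N\). Then \(h\) has a unique extension \(\tilde h:\mathbb{R}^d\rightarrow\mathbb{R}^d\) with \(H'\tilde h=\tilde hH\), and \(\tilde h\) is a smooth diffeomorphism. If \(x\in\mathbb{R}^d\) and \(j=j(x)\) is computed with respect to \(H\), then \(\Lambda^jx\in H^{-3}(N)\), and in a neighbourhood of \(x\) we have
\begin{align}
\tilde h=\Lambda^{-j}\,\big(H'^{-3}hH^3\big)\,\Lambda^j .\label{LocalForm}
\end{align}
In particular,
\begin{align}
D\tilde h(x)=Q^{-j}\,D\big(H'^{-3}hH^3\big)(\Lambda^jx)\,Q^j .\label{Derivative}
\end{align}
\end{lem}

\textit{Proof.} Any such extension must satisfy
\[
\tilde h(x)=H'^{-k}hH^k(x)\qquad\text{whenever }H^kx\in N .
\]
The right-hand side does not change if \(k\) is increased, so this formula defines \(\tilde h\), and \(H'\tilde h=\tilde hH\). Since \(N\) is open, one \(k\) serves for a whole neighbourhood of \(x\), and so \(\tilde h\) is smooth. The same construction applied to \(h^{-1}\), with the roles of \(H\) and \(H'\) exchanged, gives a smooth inverse.

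The bijection \(\tilde h\) maps \(N\) onto \(N\), and \(H'^i\tilde h(x)=\tilde h(H^ix)\). Hence the \(H'\)-orbit of \(\tilde h(x)\) also enters \(N\) exactly at time \(k(x)\). For \(0\leq i<j\) we have \(i+3<k(x)\), so neither \(H^ix\) nor \(H'^i\tilde h(x)\) lies in \(B\). Since \(B\) is closed, it follows that \(H^j=\Lambda^j\) near \(x\) and \(H'^j=\Lambda^j\) near \(\tilde h(x)\). Also \(H^3\Lambda^jx=H^{j+3}x\in N\). Near \(x\) we obtain
\[
\Lambda^j\tilde h=H'^j\tilde h=\tilde hH^j=H'^{-3}hH^3\Lambda^j .
\]
This is (\ref{LocalForm}). In the derivative the powers of \(\lambda\) cancel, which gives (\ref{Derivative}).

\hfill\(\Box\)

\begin{cor}\label{Action}
Let \(H\) be admissible, and let a group \(\Gamma\) act on \(N\) by smooth diffeomorphisms which commute with \(H\) and have no common fixed point. Assume that the derivatives of \(H\), of \(H^{-1}\) and of all \(g\in\Gamma\) are bounded by \(A\). Then the action extends to an action on \(\mathbb{R}^d\) by smooth \(A^7\)-Lipschitz diffeomorphisms without a common fixed point.
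\end{cor}

\textit{Proof.} Apply Lemma \ref{Extension} with \(H'=H\) to every \(g\in\Gamma\). By uniqueness the extensions form an action. By (\ref{Derivative}) their derivatives are bounded by \(A^7\). If \(x\) were a common fixed point, then so would be \(H^{k(x)}x\in N\).

\hfill\(\Box\)
\\[2ex]
Next we produce admissible maps. Let \(V\) be a euclidean space and write \(z=(x,y)\) for the points of \(V\times V\). We choose
\begin{align}
B=\{\|z\|\leq25\},\qquad N=\{\|z\|<2,\ \|x\|>\tfrac12\},\qquad\Lambda(x,y)=\tfrac1{10}(y,x) .\label{Data}
\end{align}
Fix a smooth function \(\theta:[0,\infty)\rightarrow[0,1]\) with \(\theta=1\) on \([0,2]\), \(\theta=0\) on \([25,\infty)\) and \(|\theta'|\leq\frac1{20}\).

\begin{lem}\label{Henon}
Let \(f:V\rightarrow S(V)\) be smooth and \(c\)-Lipschitz. Then
\[
H_f(x,y)=\Big(\frac{y}{10}+\theta(\|z\|)f(x),\ \frac{x}{10}\Big)
\]
is admissible with respect to (\ref{Data}). The derivatives of \(H_f\) and \(H_f^{-1}\) are bounded by a constant which depends only on \(c\).
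\end{lem}

\textit{Proof.} The map \(z\mapsto\theta(\|z\|)f(x)\) is \((c+1)\)-Lipschitz, so \(H_f\) is \((c+2)\)-Lipschitz. The second coordinate of \(H_f(z)\) determines \(x\). For fixed \(x\), the first coordinate is the sum of \(y/10\) and a \(\frac1{20}\)-Lipschitz function of \(y\). By the contraction principle \(H_f\) is bijective. If \(\Delta=\|H_f(x,y)-H_f(x',y')\|\), then
\[
\|x-x'\|\leq10\Delta\qquad\text{and}\qquad\tfrac1{20}\|y-y'\|\leq\Delta+(c+1)\|x-x'\| .
\]
So the inverse is Lipschitz with a constant depending only on \(c\), and \(H_f\) is a smooth diffeomorphism. Clearly \(H_f=\Lambda\) outside \(B\).

We have \(\|H_f(z)\|\leq\frac1{10}\|z\|+1\) for all \(z\). Therefore \(H_f^2(B)\) lies in the ball of radius \(1.35\). If \(\|z\|<2\), then \(\|H_f(z)\|<1.2\), and the first coordinate of \(H_f(z)\) has norm at least \(0.8\). Hence \(H_f(z)\in N\). This proves both \(H_f(N)\subseteq N\) and \(H_f^3(B)\subseteq N\).

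\hfill\(\Box\)
\\[2ex]
\textit{Proof of Theorem \ref{Main}.} Take \(V\) and \(f\) from Proposition \ref{SphereMap}, and let \(\Gamma\) act on \(N\) by \(g(x,y)=(gx,gy)\). This action is isometric and faithful. It has no fixed point, since \(x\neq0\) on \(N\). By (\ref{Equivariance}) it commutes with \(H_f\) on \(N\). By Lemma \ref{Henon}, Corollary \ref{Action} applies with an absolute constant \(A\), and we may take \(L=A^7\).

\hfill\(\Box\)

\section{Seven dimensions are sufficient}
Let \(n=n_1n_2\) with coprime \(n_1,n_2>1\), and let the cyclic group of order \(n\) act on \(V=\mathbb{C}^2\) by
\[
g(z_1,z_2)=(e^{2\pi i/n_1}z_1,\ e^{2\pi i/n_2}z_2) .
\]
The map \(g\) has order \(n\) and has no fixed point on \(S^3=S(V)\). The next lemma goes back to \cite{CF} and \cite{Kister} (see also \cite[Section I.8]{Bredon}). We include the short argument.

\begin{lem}\label{ConnerFloyd}
There is a smooth map \(f:V\rightarrow S^3\) such that \(f(x)=f(x/\|x\|)\) and \(f(gx)=gf(x)\) for \(\|x\|\geq\frac12\).
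\end{lem}

\textit{Proof.} Choose an integer \(k\) with \(k\equiv1\) modulo \(n_1\) and \(k\equiv0\) modulo \(n_2\), and put \(l=1-k\). Send the point \((e^{i\vartheta}\cos t,\ e^{i\omega}\sin t)\in S^3\) to
\[
\begin{cases}
(e^{ik\vartheta}|\cos3t|,\ e^{i\omega}|\sin3t|)&\text{if }0\leq t\leq\pi/6,\\
(e^{i\vartheta}|\cos3t|,\ e^{i\omega}|\sin3t|)&\text{if }\pi/6\leq t\leq\pi/3,\\
(e^{i\vartheta}|\cos3t|,\ e^{il\omega}|\sin3t|)&\text{if }\pi/3\leq t\leq\pi/2 .
\end{cases}
\]
This is a continuous equivariant self-map of \(S^3\) of degree \(k-1+l=0\). We approximate it uniformly by a smooth map to \(V\), average over the group and normalize. The result is a smooth equivariant self-map of \(S^3\) of degree zero. By Hopf's theorem it extends to a smooth map \(F\) from the closed unit ball to \(S^3\). Define \(f\) by (\ref{Normalize}).

\hfill\(\Box\)
\\[2ex]
Lemma \ref{Henon} would now give an example on \(\mathbb{R}^8\). To save one dimension we work in \(S^3\times V\) instead of \(V\times V\).
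\\[2ex]
\textit{Proof of Theorem \ref{Seven}.} Identify the euclidean space \(V\) with the quaternions \(\mathbb{H}\), and \(\mathbb{R}^7\) with \(\mathbb{H}\times\mathrm{Im}\,\mathbb{H}\). Let \(B_r\) be the closed ball of radius \(r\) about \(0\) in \(\mathbb{R}^7\). Put
\begin{align}
M&=\{(u,v)\in S^3\times\mathbb{H}:\|v\|<\tfrac12\},\notag\\
N&=\{(x,y)\in\mathbb{H}\times\mathrm{Im}\,\mathbb{H}:(\|x\|-1)^2+\|y\|^2<\tfrac14\}\subseteq B_{3/2} .\notag
\end{align}
The map
\[
\Phi(u,v)=\big((1+\mathrm{Re}\,\xi)\,u,\ \mathrm{Im}\,\xi\big),\qquad\xi=\overline{f(u)}\,v ,
\]
is a diffeomorphism of \(M\) onto \(N\). The same formula gives a diffeomorphism between neighbourhoods of their closures. We let \(g\) act diagonally on \(M\) and put \(h=\Phi g\Phi^{-1}\). This is a diffeomorphism of \(N\) of order \(n\), with bounded derivative and without fixed points.

The map \(\Psi:B_2\rightarrow M\),
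\[
\Psi(x,y)=\Big(f(x)\,\frac{1+y}{\|1+y\|},\ \frac x5\Big),
\]
is a smooth embedding. Indeed, the second coordinate determines \(x\), and \(y\mapsto(1+y)/\|1+y\|\) is a diffeomorphism of \(\mathrm{Im}\,\mathbb{H}\) onto an open hemisphere. For \((u,v)\in M\), the number \(\tau=\mathrm{Re}\,\xi\) is the euclidean scalar product of \(v\) and \(f(u)\). We have \(f((1+\tau)u)=f(u)\) and \(f(u)\,\mathrm{Im}\,\xi=v-\tau f(u)\). Hence
\[
\Psi\Phi(u,v)=\Big(\frac{(1-\tau)f(u)+v}{\|(1-\tau)f(u)+v\|},\ \frac{(1+\tau)u}{5}\Big) .
\]
This formula shows that \(\Psi\Phi\) commutes with \(g\). Consequently the embedding \(\Phi\Psi:B_2\rightarrow N\) commutes with \(h\) on \(N\).

We apply Theorem \ref{DiscThm}, after composing with a reflection if necessary. It extends \(\Phi\Psi\) to a diffeomorphism \(G\) of \(\mathbb{R}^7\) which agrees with an orthogonal map \(Q\) outside \(B_R\), for some \(R>2\). In particular, \(G(B_R)=B_R\). Put \(\lambda=2/R\), and choose a smooth radial diffeomorphism \(\rho\) which is the identity on \(B_{3/2}\) and is multiplication by \(\lambda\) outside \(B_R\). Then \(H=G\rho\) agrees with \(\Lambda=\lambda Q\) outside \(B=B_{R/\lambda}\), it agrees with \(\Phi\Psi\) on \(N\), and
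\[
H(B)=B_R,\qquad H(B_R)=G(B_2)\subseteq N .
\]
So \(H\) is admissible, and the derivatives of \(H\) and \(H^{-1}\) are bounded. By Corollary \ref{Action}, \(T=\tilde h\) is a Lipschitz diffeomorphism of \(\mathbb{R}^7\) of order \(n\) without fixed points.

It remains to estimate the displacement. The set \(H^{-3}(N)\) is bounded, so there is \(c>0\) with \(\|Tz-z\|\geq c(1+\|z\|)\) on this set. Let \(x\in\mathbb{R}^7\), \(j=j(x)\) and \(z=\Lambda^jx\). By (\ref{LocalForm}) we have \(Tx=\Lambda^{-j}Tz\), and so
\[
\|Tx-x\|=\lambda^{-j}\|Tz-z\|\geq c(\lambda^{-j}+\|x\|)\geq c(1+\|x\|) .
\]

\hfill\(\Box\)

\section{Estimates for the optimal Lipschitz constant}
If \(n\) is a prime power, then \(\gamma_n=\infty\) by Theorem \ref{SmithThm} and the comment after it. We now prove the two inequalities of Theorem \ref{Order}.

\subsection{The lower bound}
The following lemma is a known form of the theorem of Lifshitz \cite{Lifshitz}. For finite groups the proof takes a few lines.

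\begin{lem}\label{Variance}
Let a finite group \(\Gamma\) act on a non-empty closed convex subset \(C\) of a Hilbert space by \(k\)-Lipschitz maps, where \(1\leq k<\sqrt2\). Then \(\Gamma\) has a fixed point.
\end{lem}

\textit{Proof.} For \(x\in C\) put
\[
b(x)=\frac1{|\Gamma|}\sum_{h\in\Gamma}hx,\qquad r(x)^2=\frac1{|\Gamma|}\sum_{h\in\Gamma}\|hx-b(x)\|^2 .
\]
For every \(g\in\Gamma\) we have
\[
\|g\,b(x)-b(x)\|^2+r(x)^2=\frac1{|\Gamma|}\sum_{h\in\Gamma}\|g\,b(x)-ghx\|^2\leq k^2r(x)^2 .
\]
So the orbit of \(b(x)\) lies in the ball of radius \(\mu\,r(x)\) about \(b(x)\), where \(\mu=\sqrt{k^2-1}<1\). It follows that \(r(b(x))\leq\mu\,r(x)\) and \(\|b(b(x))-b(x)\|\leq\mu\,r(x)\). The iterates of \(b\) therefore converge to a point of \(C\) at which \(r\) vanishes, and this point is fixed.

\hfill\(\Box\)
\\[2ex]
If \(T^n=\mathrm{Id}\) and the Lipschitz constant of \(T\) is less than \(2^{1/(2n)}\), then the lemma applies to the group generated by \(T\). Hence \(\gamma_n\geq2^{1/(2n)}\geq1+\frac{\log2}{2n}\).

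\subsection{The upper bound}
The idea is to distribute the distortion of a map of period \(pq\) over \(n/(pq)\) steps. For this we connect the map to an isometry by a path of bounded speed.

\begin{prop}\label{Path}
There is an absolute constant \(C_0\) with the following property. For any two different primes \(p,q\) there are a dimension \(d\), an orthogonal map \(g\) of \(\mathbb{R}^d\) and smooth diffeomorphisms \(S_s\) of \(\mathbb{R}^d\), \(0\leq s\leq1\), such that
\begin{itemize}
\item[(i)] \(S_0=\mathrm{Id}\), and \(S_sS_t^{-1}\) is \((1+C_0|s-t|)\)-Lipschitz for all \(s,t\);
\item[(ii)] \(T=gS_1\) satisfies \(T^{pq}=\mathrm{Id}\) and has no fixed point.
\end{itemize}
\end{prop}

\textit{Proof.} Apply Proposition \ref{SphereMap} to the cyclic group of order \(pq\), with generator \(g\). We use the same letter for the diagonal linear action on \(\mathbb{R}^d=V\times V\). Define \(f_s:V\rightarrow S(V)\) by
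\[
f_s(x)=f\big((1-s)f(x)+s\,g^{-1}f(gx)\big) .
\]
For \(\|x\|\geq\frac12\) we have \(f_s(x)=f(f(x))\), which is equivariant there and does not depend on \(s\). Since \(f\) is equivariant on the unit sphere, we also have \(f_1(x)=g^{-1}f_0(gx)\) for every \(x\in V\).

By Lemma \ref{Henon}, the maps \(H_s=H_{f_s}\) are admissible with respect to (\ref{Data}). They agree with each other on \(N\), they commute with \(g\) on \(N\), and \(H_1=g^{-1}H_0g\) everywhere. The map \((s,z)\mapsto(s,H_sz)\) has absolute bounds for its first and second derivatives. By Lemma \ref{Henon} the first derivative of its inverse has an absolute bound, and hence so has the second.

Let \(S_s\) be the extension of \(\mathrm{Id}_N\) which Lemma \ref{Extension} gives for \(H=H_0\) and \(H'=H_s\). Then \(S_0=\mathrm{Id}\). By (\ref{Derivative}),
\[
DS_s(z)=Q^{-j}\,D\big(H_s^{-3}H_0^3\big)(\Lambda^jz)\,Q^j ,
\]
where \(j=j(z)\) does not depend on \(s\). The map in the middle is a composition of six maps with the bounds just described. So there is an absolute constant \(C_1\) with
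\[
\|DS_t(z)^{-1}\|\leq C_1\qquad\text{and}\qquad\|DS_s(z)-DS_t(z)\|\leq C_1|s-t| .
\]
Therefore \(\|DS_s(z)DS_t(z)^{-1}\|\leq1+C_1^2|s-t|\), which is (i) with \(C_0=C_1^2\).

The map \(T=gS_1\) agrees with \(g\) on \(N\), and
\[
H_0T=gH_1S_1=gS_1H_0=TH_0 .
\]
By the uniqueness in Lemma \ref{Extension}, \(T\) is the generator of the action given by Corollary \ref{Action} for \(H_0\). This proves (ii).

\hfill\(\Box\)
\\[2ex]
\textit{Proof of the upper bound in Theorem \ref{Order}.} Let \(n=mpq\), and take \(g\), \(S_s\) and \(T\) from Proposition \ref{Path}. On \((\mathbb{R}^d)^m\) consider
\[
W(z_1,\dots,z_m)=(z_2,\dots,z_m,Tz_1) .
\]
Its \(m\)-th power acts as \(T\) in every coordinate. Hence \(W^n=\mathrm{Id}\), and \(W\) has no fixed point. Put \(s_i=1-\frac im\) for \(0\leq i\leq m\), and conjugate \(W\) by
\[
\Sigma(z_1,\dots,z_m)=(S_{s_1}z_1,\dots,S_{s_m}z_m) .
\]
Since \(S_{s_m}=\mathrm{Id}\) and \(T=gS_{s_0}\), we get
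\[
\Sigma W\Sigma^{-1}(z_1,\dots,z_m)=\big(S_{s_1}S_{s_2}^{-1}z_2,\ \dots,\ S_{s_{m-1}}S_{s_m}^{-1}z_m,\ gS_{s_0}S_{s_1}^{-1}z_1\big) .
\]
Every component is a \((1+C_0/m)\)-Lipschitz function of one variable, and every variable occurs once. So this map is \((1+C_0/m)\)-Lipschitz for the euclidean norm of \(\mathbb{R}^{dm}\). Its \(n\)-th power is the identity and it has no fixed point. Thus \(\gamma_n\leq1+C_0\,pq/n\).

\hfill\(\Box\)

\begin{rem}
Theorem \ref{Order} determines the order of \(\gamma_n-1\) when the two smallest prime divisors of \(n\) stay bounded. For \(n=pq\) the upper bound only says that \(\gamma_n\) is bounded, and we do not know whether \(\gamma_{pq}\rightarrow1\) as \(pq\rightarrow\infty\). We also do not know the best constant \(L\) in Theorem \ref{Main}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bredon} G.E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

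\bibitem{CF} P.E. Conner and E.E. Floyd, \emph{On the construction of periodic maps without fixed points}, Proc. Amer. Math. Soc. 10 (1959), 354--360.

\bibitem{EL} A.L. Edmonds and R. Lee, \emph{Compact Lie groups which act on Euclidean space without fixed points}, Proc. Amer. Math. Soc. 55 (1976), 416--418.

\bibitem{GK} K. Goebel and W.A. Kirk, \emph{Topics in metric fixed point theory}, Cambridge University Press, 1990.

\bibitem{GZ} K. Goebel and E. Z\l otkiewicz, \emph{Some fixed point theorems in Banach spaces}, Colloq. Math. 23 (1971), 103--106.

\bibitem{GP} J. G\'ornicki and K. Pupka, \emph{Fixed point theorems for \(n\)-periodic mappings in Banach spaces}, Comment. Math. Univ. Carolin. 46 (2005), 33--42.

\bibitem{HKMS} R. Haynes, S. Kwasik, J. Mast and R. Schultz, \emph{Periodic maps on \(\mathbb{R}^7\) without fixed points}, Math. Proc. Cambridge Philos. Soc. 132 (2002), 131--136.

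\bibitem{KK} W. Kaczor and M. Koter-M\'orgowska, \emph{Rotative mappings and mappings with constant displacement}, in: Handbook of metric fixed point theory, Kluwer, 2001, 323--337.

\bibitem{Kirk} W.A. Kirk, \emph{A fixed point theorem for mappings with a nonexpansive iterate}, Proc. Amer. Math. Soc. 29 (1971), 294--298.

\bibitem{Kister} J.M. Kister, \emph{Differentiable periodic actions on \(E^8\) without fixed points}, Amer. J. Math. 85 (1963), 316--319.

\bibitem{Lifshitz} E.A. Lifshitz, \emph{A fixed point theorem for operators in strongly convex spaces} (Russian), Voronezh. Gos. Univ. Trudy Mat. Fak. 16 (1975), 23--28.

\bibitem{Ma} Y. Ma, \emph{The sharp fixed-point threshold for uniformly Lipschitzian maps on Hilbert and CAT(0) spaces}, arXiv:2612.05799 (2026).

\bibitem{Palais} R.S. Palais, \emph{Extending diffeomorphisms}, Proc. Amer. Math. Soc. 11 (1960), 274--277.

\bibitem{PF} V. P\'erez Garc\'ia and H. Fetter Nathansky, \emph{Fixed points of periodic mappings in Hilbert spaces}, Ann. Univ. Mariae Curie-Sk\l odowska Sect. A 64 (2010), 37--48.

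\bibitem{Smith41} P.A. Smith, \emph{Fixed-point theorems for periodic transformations}, Amer. J. Math. 63 (1941), 1--8.

\bibitem{Smith60} P.A. Smith, \emph{New results and old problems in finite transformation groups}, Bull. Amer. Math. Soc. 66 (1960), 401--415.

\bibitem{Threshold} \emph{The exact fixed point threshold for uniformly Lipschitzian mappings in Hilbert space}, arXiv:2612.23254 (2026).

\end{thebibliography}

\end{document}
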